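# Sharp Rank Bounds and Linear-Complexity Inversion of $\mathcal H^2$ Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fast direct solvers for strongly admissible $\mathcal H^2$ matrices have linear complexity provided that far-field ranks stay small during inversion. This proviso is usually assumed, or derived from an underlying elliptic equation. We show that the inverse has small far-field ranks for algebraic reasons, and we give a solver that needs no rank assumption beyond its input.

Let an $N\times N$ matrix with condition number $\kappa$ be indexed by a $d$-dimensional point set, and let its far-field blocks have $\varepsilon$-rank $O(\log^a(1/\varepsilon))$ with $a>d-1$. We prove that its inverse has the same property with the same exponent. The threshold $d-1$ cannot be lowered. For an exact $\mathcal H^2$ matrix of rank $k$, the worst-case $\varepsilon$-rank of the inverse is $\Theta(k(\kappa\log(1/\varepsilon))^{d-1})$ when $\varepsilon\le1/\kappa$, with $\sqrt\kappa$ in place of $\kappa$ for positive definite matrices.

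We then give a deterministic algorithm that computes an explicit $\mathcal H^2$ inverse to spectral accuracy $\varepsilon$. Its cost is linear in $N$ on quasi-uniform point sets, and it requires neither symmetry nor definiteness. For bounded $\kappa$ and ranks $k\asymp\log^a(1/\varepsilon)$ as above, it takes $O(Nk^2)$ operations and $O(Nk)$ storage. This covers well-conditioned boundary integral equations on surfaces.

## 1. Introduction

The $\mathcal H^2$ format stores many dense matrices of scientific computing in $O(Nk)$ numbers, where $k$ bounds the rank of the interaction between a box and its far field. Yesypenko [18] recently proved that a quasi-optimal $\mathcal H^2$ approximation can be recovered from matrix–vector products. A principal reason to build such a representation is to invert it.

Under weak admissibility, inversion preserves ranks exactly, but those ranks grow with $N$ on surfaces and in volumes. Under strong admissibility the ranks of the matrix stay bounded, but the inverse leaves the format. Solvers such as the inverse fast multipole method and strong recursive skeletonization recompress the fill-in as they proceed. Their complexity estimates take the resulting ranks to be $O(k)$.

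The obstacle to a proof is the near field. Neighboring blocks are unrestricted, and the inverse sums over arbitrarily long chains of near and far interactions at all scales. Polynomial approximation of the inverse multiplies the rank by a power of the degree, so it does not explain the ranks seen in practice.

Let $\vartheta=\sqrt\kappa$ for Hermitian positive definite matrices and $\vartheta=\kappa$ otherwise. This paper makes four contributions.

**C1. Inversion preserves the growth of ranks.** Suppose the far-field blocks of $A$ have $\delta$-rank at most $k_0\log^a(e/\delta)$, where $a>d-1$ or $a=0$. We prove that those of $A^{-1}$ have $\varepsilon$-rank
$$
O\Big(k_0\log^a(e\kappa/\varepsilon)+k_0\log^a(e\kappa)\,\big(\vartheta\log(e\kappa/\varepsilon)\big)^{d-1}\Big),
$$
independently of $N$ and of the tree depth. For $a>d-1$ the first term dominates as $\varepsilon\to0$, and its constant does not depend on $\kappa$.

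**C2. A matching lower bound.** For exact $\mathcal H^2$ matrices ($a=0$), the bound is attained simultaneously in $k_0$, $\kappa$, and $\varepsilon\le1/\kappa$. In particular, exponents $a<d-1$ are not preserved.

**C3. A linear-complexity direct solver.** We compute an $\mathcal H^2$ matrix $X$ with $\|XA-I\|\le\varepsilon$. For $a>d-1$ and bounded $\kappa$, this takes $O(Nk^2)$ operations, and $X$ is applied in $O(Nk)$. For an arbitrary invertible $\mathcal H^2$ matrix on a surface, the two costs are $O(Nk^2t)$ and $O(Nk\log t)$. Here $t$ is essentially $\vartheta\log(1/\varepsilon)$, the classical bound on the number of Krylov iterations.

**C4. Consequences.** In the positive definite case, the rank bound extends to every Schur complement and to the Cholesky factor. Combining the solver with [18] gives a matrix-free direct solver with an end-to-end guarantee.

### 1.1. Related work

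Inversion under strong admissibility is treated by $\mathcal H^2$ arithmetic [5], the inverse fast multipole method [1], strong recursive skeletonization [15, 17], and its randomized version [19]; see the survey [14]. The cost bounds of these methods are conditional on the ranks met during elimination. Weakly admissible skeletonization costs $O(N^{3(1-1/d)})$ for $d\ge2$ [11].

Rigorous rank bounds for inverses have relied on a differential equation in $\mathbb R^D$ and its Caccioppoli inequality. Bebendorf and Hackbusch obtained $\log^{D+1}(1/\varepsilon)$ for Green's functions with rough coefficients [3], and Ma improved the exponent to $D$ [13]. The optimal exponent $D-1$ was established recently; see Hauck, Ma, and Peterseim [10] and their references. For Galerkin single-layer matrices, Faustmann, Melenk, and Praetorius obtained the exponent $D+1$ [8]. Provable near-linear factorizations are known for elliptic problems [16]. To our knowledge, neither a sharp rank bound nor a proof of $O(Nk^2)$ inversion was available for general strongly admissible matrices.

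Several ingredients have precedents. Lemma 3.1 extends the decay theorem of Demko, Moss, and Smith for banded matrices [7] from entries to minors. Gaining a dimension by following determinants across concentric shells is an idea from the study of harmonic functions [6, 12], and our count of poles is a McMillan-degree argument. The local bases of Section 4 are an algebraic relative of the spectral bases of Babuška and Lipton [2]. The restart in Section 5 uses Björck's scaled augmented system [4].

### 1.2. Organization

Section 2 fixes the setting, and Section 3 states the rank bounds. Section 4 describes one level of the solver. Section 5 gives the multilevel algorithm and its guarantee, and Section 6 gives applications. Appendix A contains the proofs. Appendix B converts the output to explicit $\mathcal H^2$ form.

**Notation.** Matrices are real or complex, and $\|\cdot\|$ is the spectral norm. We write $\operatorname{rank}_\delta M$ for the number of singular values of $M$ greater than $\delta$. Arithmetic is exact, and a dense factorization of order $n$, including an SVD, is charged $O(n^3)$ operations. Constants depend only on the parameters $D,d,c_0,a$ below.

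## 2. Hierarchy and Rank Profiles

Each index is attached to a point of $[0,2^L)^D$. The *boxes of height* $j\in\{0,\dots,L\}$ are the nonempty dyadic cubes of side $2^j$, identified with their index sets. Leaves have height $0$.

The *distance* between boxes of equal height is the $\ell^\infty$ distance between their centers, divided by their side. Boxes at distance at most $1$ are *neighbors*. Let $\tau^{(i)}$ be the union of the boxes within distance $i$ of $\tau$, and let $\mathsf F_\tau$ be the complement of $\tau^{(1)}$. The *far-field blocks* of $A$ at $\tau$ are $A_{\tau,\mathsf F_\tau}$ and $A_{\mathsf F_\tau,\tau}$. A matrix has *radius* $i$ at a given height if its blocks vanish at distances greater than $i$.

**Definition 2.1.** The matrix $A$ has *profile* $(k_0,a)$ if every leaf holds at most $k_0$ indices and every far-field block has $\delta$-rank at most $k_0\log^a(e/\delta)$ for all $0<\delta\le1$.

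Throughout, we assume for an integer $d\ge2$ that

**(G1)** every box has at most $c_02^{ud}$ descendants $u$ levels below it.

This holds with $d=D$ for every point set, and with $d=2$ on a Lipschitz surface. For operation counts only, we also assume quasi-uniformity:

**(G2)** $k_02^{dL}\le c_0N$.

Together these conditions allow at most $c_0^2(N/k_0)2^{-jd}$ boxes of height $j$.

An *$\mathcal H^2$ representation of rank $k$* assigns to each box a target basis $Q_\tau$ and a source basis $P_\tau$ with at most $k$ columns. Each parent basis is the block-diagonal matrix of the child bases times a transfer matrix. If $\tau$ and $\sigma$ are not neighbors but their parents are, then $A_{\tau\sigma}=Q_\tau C_{\tau\sigma}P_\sigma^*$. Blocks between neighboring leaves are stored densely. The bases need not be orthonormal, and input bases have no more columns than rows.

An $\mathcal H^2$ matrix of rank $k$ with leaves of size $O(k)$ has profile $(O(k),0)$. This also holds for the adaptive trees of [18], after refinement to uniform depth. Indeed, a cube inside a leaf holds $O(k)$ indices, and neighboring coarser leaves add only $O(k)$ indices to a far field.

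We normalize
$$
\|A\|\le1,\qquad \|A^{-1}\|\le\kappa,\tag{2.1}
$$
and define $\vartheta$ as in Section 1. For $0<\varepsilon<1$ we put
$$
\lambda=\log(e\kappa),\qquad \mu=\log(e\kappa/\varepsilon).
$$

## 3. Ranks of the Inverse

### 3.1. Decay Across Layers

Assign each index a layer $\varphi(i)\in\{0,\dots,s\}$. A matrix has *reach* $\ell$ if its $(i,i')$ entry vanishes whenever $\varphi(i')-\varphi(i)>\ell$. The following lemma allows two kinds of long-range coupling: terms of low rank, and terms that are exponentially small in their reach.

**Lemma 3.1 (Layered decay).** Let $A$ satisfy (2.1), and let $\ell_u$ be finitely many positive integers. Suppose that each of $A$ and $A^*$ can be written as $Y+\sum_u(Z_u+E_u)$, where $Y$ has reach $1$, the matrices $Z_u$ and $E_u$ have reach $\ell_u$, and
$$
\sum_u\ell_u\operatorname{rank}Z_u\le rs,\qquad
\sum_ue^{\ell_u/\vartheta}\|E_u\|\le\frac1{60\vartheta^2}.\tag{3.1}
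$$
Let $\mathsf I=\varphi^{-1}(0)$ and $\mathsf F=\varphi^{-1}(s)$. Then at most $4r$ singular values of $(A^{-1})_{\mathsf I,\mathsf F}$ exceed $13\vartheta^2e^{-s/(5\vartheta)}$.

The Woodbury formula would charge the full rank of every $Z_u$. The lemma charges each rank only in proportion to the fraction $\ell_u/s$ of the layers that it can cross.

### 3.2. The Rank Guarantee

We apply the lemma to $s$ concentric layers between a box and its far field.

**Proposition 3.2 (General rank estimate).** Assume (G1) and (2.1). Let $k(\delta)$ be the largest $\delta$-rank of a far-field block of $A$, and let leaves hold at most $m$ indices. Let $s$ be the least power of two with $s\ge5\vartheta\log(13\vartheta^2/\varepsilon)$, so that $s\le30\vartheta\mu$. For a box of height $j$, put $v=\min\{j,\log_2s\}$ and
$$
\delta_u=\frac{2^{u-v}\exp(-120\mu2^{-u})}{120\cdot6^{D/2}\vartheta^2}.
$$
The far-field blocks of $A^{-1}$ at this box have $\varepsilon$-rank at most
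$$
C\sum_{u=0}^v2^{u(d-1)}k(\delta_u)+Cm\,2^{j(d-1)}\,\mathbf 1_{\{2^j<s\}}.\tag{3.2}
$$

Thus the many small boxes inside the layers need only be resolved to low accuracy. High accuracy is needed only for the few large ones.

**Theorem 3.3 (Ranks of the inverse).** Assume (G1) and (2.1). Let $A$ have profile $(k_0,a)$ with $a>d-1$ or $a=0$. At every box of height $j$, the far-field blocks of $A^{-1}$ have $\varepsilon$-rank at most
$$
Ck_0\Big(\mu^a+\lambda^a\min\{2^j,\vartheta\mu\}^{d-1}\Big).\tag{3.3}
$$
For $a=d-1$, the same bound holds with $\mu^a\log(e\mu)$ in place of $\mu^a$.

**Corollary 3.4 (Schur complements and Cholesky factors).** Let $A$ be Hermitian positive definite and as in Theorem 3.3. The bound of that theorem holds for the Schur complement obtained by eliminating any set of indices. It also holds for the Cholesky factor in any ordering in which every box is an interval.

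### 3.3. Sharpness

**Proposition 3.5 (Lower bound).** Let $D=d$, and let every unit cube hold $k$ indices. Suppose $\vartheta\ge4$, $\vartheta\log(1/\varepsilon)\ge6$, and $j\le L-2$. There is a matrix with profile $(k,0)$ that satisfies (2.1) with $\kappa=\vartheta$ and has, at some box $\tau$ of height $j$,
$$
\operatorname{rank}_\varepsilon(A^{-1})_{\tau,\mathsf F_\tau}\ge k\min\{2^j,\tfrac1{12}\vartheta\log(1/\varepsilon)\}^{d-1}.
$$
There is also a positive definite matrix with these properties for $\kappa=\vartheta^2$.

For $\varepsilon\le1/\kappa$ this matches (3.3) with $a=0$ at every height.

## 4. One-Level Elimination

The solver splits the unknowns of a box into those that nearby equations determine and a small remainder. The remainder satisfies an overdetermined system, which we pass to the next height. This system is an exact restriction of $A$. It therefore has no fill-in, and rank bounds for $A^{-1}$ continue to apply to it.

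### 4.1. The Reduced System

At the current height we hold a matrix $M$ with
$$
A\,\mathcal U=\mathcal WM,\tag{4.1}
$$
where $\mathcal U$ and $\mathcal W$ are block diagonal over the current boxes and have orthonormal columns. Initially $M=A$ and $\mathcal U=\mathcal W=I$. The singular values of $M$ lie in $[1/\kappa,1]$.

If $A$ has an $\mathcal H^2$ representation of rank $k$, then so does $M=\mathcal W^*A\,\mathcal U$. Its leaves are the current boxes, with bases $\mathcal W_\tau^*Q_\tau$ and $\mathcal U_\tau^*P_\tau$. The maps $\mathcal U$ and $\mathcal W$ are not formed.

### 4.2. Local Bases and Local Solves

Fix a tolerance $\eta>0$ and a box $\tau$. Let $\Pi$ act on the rows in $\tau^{(1)}$ by projecting each box onto the orthogonal complement of its target basis. Then $\Pi M_{\tau^{(1)},:}$ vanishes outside the columns in $\tau^{(2)}$. Define
$$
B=\Pi M_{\tau^{(1)},\tau^{(2)}},\qquad \Gamma=(\kappa^2B^*B+\eta^2I)^{-1/2},
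$$
and let $I_\tau$ denote restriction from $\tau^{(2)}$ to $\tau$.

Take the left singular vectors of $I_\tau\Gamma$ with singular value greater than $2$, together with the source basis of $\tau$. Let $U_\tau$ be an orthonormal basis for their span. The remaining coordinates are recovered by the local solve
$$
R_\tau=\kappa^2(I-U_\tau U_\tau^*)I_\tau\Gamma^2B^*.\tag{4.2}
$$
Put $U=\operatorname{diag}(U_\tau)$, and let $R$ be the matrix of radius $1$ with block rows $R_\tau$.

Next we compress the equations. Let $W_\sigma$ be an orthonormal basis for the span of the target basis of $\sigma$ and the blocks $M_{\sigma\tau}U_\tau$, over all neighbors $\tau$ of $\sigma$. With $W=\operatorname{diag}(W_\sigma)$, set
$$
M'=W^*MU,\qquad T=W^*(I-MR).
$$
Then $MU=WM'$, so $M'$ satisfies (4.1) with $\mathcal UU$ and $\mathcal WW$.

The range of $U_\tau$ contains the source basis, so $M(I-UU^*)$ has radius $1$. Since $R=(I-UU^*)R$, the matrix $T$ has radius $2$.

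Finally, we merge siblings. This means assembling the bases and neighboring blocks of $M'$ at the next height from the transfer and coupling matrices. The whole step uses $O(1)$ dense block operations per box.

### 4.3. The One-Level Guarantee

An approximate left inverse $X'$ of $M'$ gives one of $M$:
$$
X=R+UX'T.\tag{4.3}
$$

**Lemma 4.1 (One-level estimate).** The basis $U_\tau$ has at most
$$
\operatorname{rank}_\eta(A^{-1})_{\tau,\mathsf F_\tau}+(3^D+1)k\tag{4.4}
$$
columns. With $b=2\cdot5^{D/2}$, every choice of $X'$ satisfies
$$
\|XM-I\|\le\|X'M'-I\|+b\eta(1+\|X'\|),\qquad
1+\|X\|\le(1+b\kappa)(1+\|X'\|).\tag{4.5}
$$

By (4.4), the local computation adapts to the actual ranks of the global inverse, even when they are far below the worst case.

## 5. Multilevel Inversion

### 5.1. Sweeps and Restarts

Repeating the step up to the root may amplify errors by $(1+b\kappa)^L$. Compensating for this would put $\log N$ into the ranks. We instead stop after a number of heights that does not depend on $N$, and replace the tall matrix $M$ by
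$$
\widehat A=\frac12\begin{bmatrix}\kappa^{-1}I&M\\M^*&0\end{bmatrix}.\tag{5.1}
$$
This is a square $\mathcal H^2$ matrix of rank $2k$ on the remaining tree. It satisfies (2.1) with $4\kappa$ in place of $\kappa$; see Appendix A.5. We treat it as a new problem, and errors then add across restarts without amplification.

Let $J=\lceil c\log_2(2t)\rceil$, where
$$
t=\vartheta(\mu+\lambda^2)
$$
and $c$ is a sufficiently large constant. The value of $J$ is fixed from the original data.

**Algorithm 1.** $\mathrm{Invert}(A,\kappa,\varepsilon,\nu)$, first called with stage number $\nu=0$.

1. Set $J_\nu=(\nu+1)J$, $\ \eta=\tfrac1{10}\varepsilon(1+b\kappa)^{-J_\nu}$, and $M=A$.
2. Apply the step of Section 4 at the lowest $J_\nu$ heights, replacing $M$ by $M'$ each time. Stop early if only the root remains.
3. If only the root remains, set $X'=M^\dagger$. Otherwise compute $\widehat X=\mathrm{Invert}(\widehat A,4\kappa,\varepsilon/2,\nu+1)$ and set $X'=\tfrac12\widehat X_{21}$.
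4. Return the factored matrix obtained from $X'$ by applying (4.3) to these steps in reverse order.

### 5.2. Inversion Guarantee and Complexity

**Theorem 5.1 (Linear-complexity inversion).** Assume (G1), (G2), and (2.1). Let $A$ have profile $(k_0,a)$ with $a>d-1$ or $a=0$. Suppose it is given by an $\mathcal H^2$ representation of rank at most $k:=k_0(\mu+\lambda^2)^a$. Algorithm 1 returns $X$ with
$$
\|XA-I\|\le\varepsilon
$$
in
$$
O\big(Nk^2+Nk_0^2\lambda^{3a}\,t^{2d-3}\big)\tag{5.2}
$$
operations. Storing $X$, or applying it to a vector, costs
$$
O\big(Nk+Nk_0\lambda^{2a}\,t^{d-2}\big),\tag{5.3}
$$
where $t^{d-2}$ is read as $\log(2t)$ if $d=2$. Within the same bounds, $X$ can be put in explicit $\mathcal H^2$ form with a near field of radius $2$.

The error bound says that every system $Ax=f$ is solved with relative error at most $\varepsilon$. For $a>d-1$ and bounded $\kappa$, the first terms of (5.2) and (5.3) dominate. The main cases are as follows.

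| Input | Construction | Storage and solve |
|---|---|---|
| $a>d-1$, bounded $\kappa$ | $O(Nk^2)$ | $O(Nk)$ |
| any invertible rank-$k$ $\mathcal H^2$ matrix, $d=2$ | $O(Nk^2t)$ | $O(Nk\log 2t)$ |
| any invertible rank-$k$ $\mathcal H^2$ matrix, $d=3$ | $O(Nk^2t^3)$ | $O(Nkt)$ |

**Remark 5.2 (Compressed input).** Compression preserves the profile. Let $A$ have profile $(k_0,a)$, and let $\widetilde A$ be an $\mathcal H^2$ matrix of rank $O(k_0\log^a(e/\delta_0))$ with $\|A-\widetilde A\|\le\delta_0\le1/(2\kappa)$. Then $\widetilde A$ has profile $(O(k_0),a)$: use the profile of $A$ for $\delta\ge2\delta_0$, and the rank of $\widetilde A$ otherwise.

Moreover, $\widetilde A/2$ satisfies (2.1) with $4\kappa$. If $\|X\widetilde A-I\|\le\varepsilon$, then $\|X\|\le4\kappa$, and so
$$
\|XA-I\|\le\varepsilon+4\kappa\delta_0.\tag{5.4}
$$

## 6. Applications

### 6.1. Boundary Integral Equations

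Consider a Nyström matrix on $N$ quasi-uniform points of a Lipschitz surface in $\mathbb R^3$. Suppose its weights are $O(1/N)$ and its quadrature corrections couple only neighboring leaves of size $O(1)$. Let the kernel be a combination of the Laplace single- and double-layer kernels.

A multipole or local expansion of order $n$ about the center of $\tau$ has $O(n^2)$ terms [9]. It approximates the far-field entries with error $O(e^{-c'n}N^{-1}|x-y|^{-2})$ for some $c'>0$. The sum of $N^{-2}|x-y|^{-4}$ over $x\in\tau$ and $y\in\mathsf F_\tau$ is $O(1)$. Hence the matrix has profile $(O(1),2)$, while $d-1=1$.

If the condition number is bounded, the inverse therefore has far-field $\varepsilon$-rank $k=O(\log^2(1/\varepsilon))$. This is the order of the multipole expansion itself. An $\mathcal H^2$ approximation with that rank and accuracy is inverted in $O(Nk^2)$ operations, and each solve costs $O(Nk)$. For comparison, the rank bound of [8] for Galerkin single-layer matrices in $\mathbb R^3$ is $O(\log^4(1/\varepsilon))$.

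### 6.2. Matrix-Free Inversion

Let $\mathrm{OPT}$ be the Frobenius distance from $A$ to the $\mathcal H^2$ matrices of rank $k$. Suppose leaves hold at most $k$ indices. With oversampling $k+1$, the resketched algorithm of [18] uses $O(kL)$ products with $A$ and $A^*$ and $O(Nk^2L)$ further operations. It returns an $\mathcal H^2$ matrix $\widetilde A$ of rank $k$ with $\mathbb E\|A-\widetilde A\|_F\le C\sqrt L\,\mathrm{OPT}$.

Markov's inequality, Theorem 5.1 with $a=0$, and (5.4) give the following.

**Corollary 6.1.** Assume (2.1), (G1), and (G2) with $k_0=k$, and let $\kappa\sqrt L\,\mathrm{OPT}$ be below a sufficiently small constant. From $O(kL)$ products with $A$ and $A^*$, one can compute $X$ such that
$$
\|XA-I\|\le\varepsilon+C\kappa\sqrt L\,\mathrm{OPT}
$$
with probability at least $0.9$. The additional work is $O(Nk^2(L+t^{2d-3}))$, where $t=\kappa(\mu+\lambda^2)$.

## 7. Conclusion

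Far-field compressibility survives inversion without any underlying differential equation. Rank growth $\log^a(1/\varepsilon)$ is preserved for $a>d-1$ and can fail to be preserved for $a<d-1$. The inverse can be computed in linear time, and for well-conditioned matrices with $a>d-1$ the cost is the $O(Nk^2)$ expected from practice.

The analysis is in exact arithmetic, the constants are not optimized, and we have not tested an implementation. The rank bounds hold for arbitrary point sets, whereas the linear operation count uses quasi-uniformity. Algorithm 1 also differs from strong recursive skeletonization. Bounding the intermediate ranks of that particular method remains open.

## Appendix A. Proofs and Supporting Estimates

### A.1. Layered Decay

We embed $A^{-1}$ in a bounded analytic family on the unit disk. We then show that large minors of its corner block vanish to high order at the origin, and apply the Schwarz lemma.

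**Proof of Lemma 3.1.** *A scalar polynomial.* Let $\gamma=\operatorname{arsinh}(1/\vartheta)$, so that $0.88/\vartheta\le\gamma\le1/\vartheta$. Put $q=e^{-\gamma}$ and
$$
p(w)=\big(\vartheta^{-2}+\tfrac12\big)w-\frac{q^2w^2+1}{4q}.
$$
Then $p(q)=q(\vartheta^{-2}-\sinh^2\gamma)=0$.

For $x\in[\vartheta^{-2},1]$, choose a real $\theta$ with $\cos\theta=1+2\vartheta^{-2}-2x$. For $|w|\le1$,
$$
|xw-p(w)|=\frac{|qw-e^{\mathrm i\theta}|\,|qw-e^{-\mathrm i\theta}|}{4q}\ge\frac{(1-q)^2}{4q}\ge\frac{\gamma^2}4\ge\frac1{6\vartheta^2}.
$$
Hence every Hermitian matrix $S$ with spectrum in $[\vartheta^{-2},1]$ satisfies
$$
\|(wS-p(w)I)^{-1}\|\le6\vartheta^2\qquad(|w|\le1).\tag{A.1}
$$
We use $S=A$ in the positive definite case and $S=AA^*$ otherwise.

*The analytic family.* Put $\zeta_0=q$ in the positive definite case and $\zeta_0=\sqrt q$ otherwise. Define
$$
A(\zeta)=Y+\sum_u\big(Z_u+(\zeta/\zeta_0)^{\ell_u}E_u\big),
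$$
and define $A^\sharp(\zeta)$ in the same way from the splitting of $A^*$. These matrices equal $A$ and $A^*$ at $\zeta_0$. By (3.1), they stay within $1/(30\vartheta^2)$ of those values for $|\zeta|\le1$. In particular, $\|A(\zeta)A^\sharp(\zeta)-AA^*\|\le1/(12\vartheta^2)$.

In the positive definite case, let $H(\zeta)=\zeta A(\zeta)-p(\zeta)I$ and $G(\zeta)=H(\zeta)^{-1}$. Otherwise let
$$
H(\zeta)=\begin{bmatrix}p(\zeta^2)I&\zeta A(\zeta)\\ \zeta A^\sharp(\zeta)&I\end{bmatrix},\qquad
G(\zeta)=\zeta A^\sharp(\zeta)\big(\zeta^2A(\zeta)A^\sharp(\zeta)-p(\zeta^2)I\big)^{-1},
$$
so that $G$ is the $(2,1)$ block of $H^{-1}$. By (A.1) and a Neumann series, $H$ is invertible on the closed unit disk in both cases, and
$$
\|G(\zeta)\|\le13\vartheta^2,\qquad G(\zeta_0)=A^{-1}/\zeta_0.\tag{A.2}
$$

*Counting poles.* Let $\Delta=\operatorname{diag}(\zeta^{\varphi(i)})$, giving both copies of an index the same layer in the block case. Conjugation by $\Delta$ multiplies entry $(i,i')$ by $\zeta^{\varphi(i)-\varphi(i')}$. The terms $\zeta Y$ and $\zeta^{\ell_u}E_u$ remain polynomial under this operation, and the diagonal terms are unchanged. Therefore
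$$
\Delta H\Delta^{-1}=H_0(\zeta)+\sum_u\zeta^{-\ell_u}\widehat Z_u(\zeta),
$$
where $H_0$ and $\widehat Z_u$ are matrix polynomials. Moreover, $\operatorname{rank}\widehat Z_u(\zeta)\le r_u$ for integers $r_u$ with $\sum_u\ell_ur_u\le2rs$.

A minor of $H_0+\sum_uy_u\widehat Z_u$ is a polynomial in $\zeta$ and the scalars $y_u$, of degree at most $r_u$ in $y_u$. Setting $y_u=\zeta^{-\ell_u}$ shows that every minor of $\Delta H\Delta^{-1}$ has a pole of order at most $2rs$ at the origin.

The determinant of $\Delta H\Delta^{-1}$ is $\det H(\zeta)$, which is nonzero at the origin. By Jacobi's complementary-minor identity, every minor of $\Delta H^{-1}\Delta^{-1}$ also has a pole of order at most $2rs$. This matrix contains $\zeta^{-s}G(\zeta)_{\mathsf I,\mathsf F}$ as a submatrix. Thus, for $n>4r$, every $n\times n$ minor of $G(\zeta)_{\mathsf I,\mathsf F}$ vanishes at the origin to order at least
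$$
ns-2rs\ge ns/2.
$$

*The Schwarz lemma.* Take $n=\lfloor4r\rfloor+1$. We may assume that $(A^{-1})_{\mathsf I,\mathsf F}$ has at least $n$ rows and columns. Let $U,V$ hold its leading $n$ left and right singular vectors, and set
$$
f(\zeta)=\det\big(U^*G(\zeta)_{\mathsf I,\mathsf F}V\big).
$$
By the Cauchy–Binet formula, $f$ vanishes to order at least $ns/2$. By (A.2), $|f|\le(13\vartheta^2)^n$ on the disk. The $n$th singular value $\sigma_n$ of $(A^{-1})_{\mathsf I,\mathsf F}$ therefore satisfies
$$
\sigma_n^n\le|f(\zeta_0)|\le(13\vartheta^2)^n\zeta_0^{ns/2}.
$$
Finally, $\zeta_0^{s/2}\le e^{-\gamma s/4}\le e^{-s/(5\vartheta)}$. ∎

### A.2. Ranks of the Inverse

**Proof of Proposition 3.2.** The hypotheses are unchanged by taking adjoints, so it suffices to treat the block row of a box $\tau$.

Tile space by dyadic cells of side $2^j/s$. Let $\varphi(i)$ be the distance, in cells, from the cell containing point $i$ to the nearest cell of the cube $\tau$, capped at $s$. Then $\varphi=0$ on $\tau$ and $\varphi=s$ on $\mathsf F_\tau$. Put $\ell_u=4s2^{-u}$ for $0\le u\le v$.

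We split $A$; the splitting of $A^*$ is constructed in the same way. The rows in $\mathsf F_\tau$ have reach $0$, and we place them in $Y$.

For a row $i\in\tau^{(1)}$, assign entry $(i,i')$ to the least $u\in\{0,\dots,v\}$ for which the boxes of height $j-u$ containing $i$ and $i'$ are not neighbors, if there is one. The entries assigned to $u$ form one submatrix of $A_{\sigma,\mathsf F_\sigma}$ for each box $\sigma\subset\tau^{(1)}$ of height $j-u$. By (G1), there are at most $3^Dc_02^{ud}$ such boxes.

For $u\ge1$, the columns of this submatrix lie in the neighbors of the parent of $\sigma$. It follows that any matrix supported on these positions has reach $\ell_u$, and that each column belongs to at most $6^D$ submatrices. Both facts are immediate for $u=0$. Truncating the SVD of each submatrix at $\delta_u$ splits the entries assigned to $u$ as $Z_u+E_u$, with
$$
\operatorname{rank}Z_u\le3^Dc_02^{ud}k(\delta_u),\qquad\|E_u\|\le6^{D/2}\delta_u.
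$$

The unassigned entries couple neighboring boxes of height $j-v$. If $2^j\ge s$, these boxes are cells, so the entries have reach $1$ and we add them to $Y$. Otherwise $v=j$. The entries then have reach $\ell_j$ and occupy at most $3^Dc_02^{jd}m$ rows, and we add them to $Z_j$.

Since $\ell_u/\vartheta\le120\mu2^{-u}$, we have
$$
\sum_{u=0}^ve^{\ell_u/\vartheta}\|E_u\|\le\frac1{120\vartheta^2}\sum_{u=0}^v2^{u-v}\le\frac1{60\vartheta^2}.
$$
Lemma 3.1 applies with $r=4\sum_u2^{-u}\operatorname{rank}Z_u$, taking the larger value for $A$ and $A^*$. Then $4r$ is bounded by (3.2), and $13\vartheta^2e^{-s/(5\vartheta)}\le\varepsilon$ by the choice of $s$. ∎

**Proof of Theorem 3.3.** We have $\log(e/\delta_u)\le C(\lambda+v-u+\mu2^{-u})$. Since $\lambda\ge1$, this gives
$$
k(\delta_u)\le Ck_0\Big(\lambda^a(1+v-u)^a+\mu^a2^{-ua}\,\mathbf 1_{\{2^u\le\mu\}}\Big).
$$
If $a=0$, the second term can be omitted.

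Insert this estimate in (3.2). As $d\ge2$, the first terms sum to at most $Ck_0\lambda^a2^{v(d-1)}$. This quantity also bounds the leaf term, and $2^v\le30\min\{2^j,\vartheta\mu\}$.

The second terms contribute at most $Ck_0\mu^a\sum_{1\le 2^u\le\mu}2^{u(d-1-a)}$. The last sum is $O(1)$ for $a>d-1$ and $O(\log(e\mu))$ for $a=d-1$. ∎

### A.3. Schur Complements and the Lower Bound

**Proof of Corollary 3.4.** We first bound the ranks of a product. For a nonleaf $\tau$, let $\mathsf G$ be the union of $\sigma^{(1)}$ over its children $\sigma$. Then
$$
(YZ)_{\tau,\mathsf F_\tau}=Y_{\tau,\mathsf G}Z_{\mathsf G,\mathsf F_\tau}+Y_{\tau,\mathsf G^c}Z_{\mathsf G^c,\mathsf F_\tau}.
$$
Each of $Z_{\mathsf G,\mathsf F_\tau}$ and $Y_{\tau,\mathsf G^c}$ consists of at most $4^D$ submatrices of far-field blocks at the next lower height. If those blocks have $\delta$-rank at most $K$, then $(YZ)_{\tau,\mathsf F_\tau}$ is within $C\delta(\|Y\|+\|Z\|)$ of a matrix of rank $CK$.

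Let $\mathsf E$ be the eliminated set, and let $Z$ be $(A_{\mathsf E,\mathsf E})^{-1}$ padded with zeros. The principal submatrix $A_{\mathsf E,\mathsf E}$ satisfies the hypotheses of Theorem 3.3 with the same parameters. The padded Schur complement is $S=A-AZA$. Apply the product estimate twice with $\delta=\varepsilon/(C\kappa)$, which changes $\mu$ by only a constant factor. Boxes of height at most $1$ hold $O(k_0)$ indices and need no argument.

Now let $A=\Lambda\Lambda^*$ be the Cholesky factorization. For an interval $\mathsf J$, let $S$ be the padded Schur complement after eliminating all indices before $\mathsf J$. Then
$$
\Lambda_{:,\mathsf J}=S_{:,\mathsf J}(\Lambda_{\mathsf J,\mathsf J})^{-*},\qquad\|(\Lambda_{\mathsf J,\mathsf J})^{-1}\|\le\sqrt\kappa.
$$
Taking $\mathsf J=\tau$ bounds the block column. The block row follows because $\mathsf F_\tau$ is a union of at most $3^D+1$ intervals. ∎

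**Proof of Proposition 3.5.** Let $2^i$ be the largest power of two not exceeding $\min\{2^j,\vartheta\log(1/\varepsilon)/6\}$. Select the leaves whose lower corners lie in $2^{j-i}\mathbb Z^d$. Arrange their indices in disjoint chains along the first coordinate direction, with $k$ chains per lattice line.

On each chain let $Y=\frac12(I-\rho S)$, where $S$ has ones on the superdiagonal and $\rho=1-2/\vartheta\ge e^{-3/\vartheta}$. Let $Y$ be the identity on all other indices. Its singular values lie in $[1/\vartheta,1]$. Take $A=Y$, or $A=Y^*Y$ in the positive definite case.

Off the diagonal, both matrices couple only consecutive indices of a chain. At heights at least $j-i$, their far-field blocks therefore vanish. A smaller box contains at most one selected leaf. Hence $A$ has profile $(k,0)$.

The box $\tau=[0,2^j)^d$ meets $k2^{i(d-1)}$ chains. On each of them, an index in $\mathsf F_\tau$ lies $2^i+1$ steps after an index in $\tau$. The corresponding entry of $Y^{-1}$ is
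$$
2\rho^{2^i+1}\ge2e^{-6\cdot2^i/\vartheta}>\varepsilon.
$$
The same entry of $Y^{-1}Y^{-*}$ is at least as large, because $Y^{-1}$ is nonnegative with diagonal $2$ on each chain. The far-field block is a direct sum over chains, so each chain contributes a singular value above $\varepsilon$. ∎

### A.4. One-Level Elimination

**Proof of Lemma 4.1.** By the definition of $\Gamma$,
$$
\|B\Gamma\|\le1/\kappa,\qquad\|\Gamma\|\le1/\eta.\tag{A.3}
$$
Write $G=A^{-1}$ and $\mathsf N=\tau^{(1)}$. Take block row $\tau$ of the identity $I=\mathcal U^*G\,\mathcal WM$, and keep the columns in $\tau^{(2)}$. This gives
$$
I_\tau=\mathcal U_\tau^*G_{\tau,\mathsf N}\mathcal W_{\mathsf N}\big(B+(I-\Pi)M_{\mathsf N,\tau^{(2)}}\big)+\mathcal U_\tau^*G_{\tau,\mathsf F_\tau}(\mathcal WM)_{\mathsf F_\tau,\tau^{(2)}}.
$$
The projector $I-\Pi$ has rank at most $3^Dk$. Truncating $G_{\tau,\mathsf F_\tau}$ at $\eta$ therefore yields $I_\tau=YB+Z+E'$, with
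$$
\|Y\|\le\kappa,\qquad\|E'\|\le\eta,\qquad\operatorname{rank}Z\le\operatorname{rank}_\eta G_{\tau,\mathsf F_\tau}+3^Dk.
$$
By (A.3), $\|I_\tau\Gamma-Z\Gamma\|\le2$. Hence at most $\operatorname{rank}Z$ singular values of $I_\tau\Gamma$ exceed $2$. Adding the source basis proves (4.4).

By construction, $\|(I-U_\tau U_\tau^*)I_\tau\Gamma\|\le2$, so (A.3) gives $\|R_\tau\|\le2\kappa$. Since $B^*=B^*\Pi$ and $\kappa^2\Gamma^2B^*B=I-\eta^2\Gamma^2$, we obtain
$$
RM=I-UU^*-E.
$$
Here block row $\tau$ of $E$ is $\eta^2(I-U_\tau U_\tau^*)I_\tau\Gamma^2$. It is supported on $\tau^{(2)}$ and has norm at most $2\eta$. Each box lies in at most $5^D$ of the sets $\tau^{(2)}$, so $\|E\|\le b\eta$ and $\|R\|\le b\kappa$.

Finally, $TM=W^*M(UU^*+E)=M'U^*+W^*ME$. Thus
$$
XM-I=U(X'M'-I)U^*-(I-UX'W^*M)E.
$$
This identity and $\|T\|\le1+\|R\|$ give (4.5). ∎

### A.5. Multilevel Accuracy and Cost

**Proof of Theorem 5.1.** *The restart.* Put $\alpha=1/\kappa$. Every eigenvalue of $2\widehat A$ is either $\alpha$ or $\frac12(\alpha\pm\sqrt{\alpha^2+4\sigma^2})$, where $\sigma\in[\alpha,1]$ is a singular value of $M$. Their moduli lie in $[\alpha/2,2]$. Hence $\|\widehat A\|\le1$ and $\|\widehat A^{-1}\|\le4\kappa$. The direct sums of the target and source bases of $M$ give a representation of $\widehat A$ with twice the rank.

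*Accuracy.* We argue backward from the last stage, with $\kappa$ and $\varepsilon$ denoting the arguments of the current call.

If $X'=M^\dagger$, then $X'M=I$ and $\|X'\|\le\kappa$. Otherwise, the inductive hypothesis gives $\|\widehat X\widehat A-I\|\le\varepsilon/2$, and hence $\|\widehat X\|\le8\kappa$. The $(2,2)$ block of $\widehat X\widehat A$ is $X'M$. In both cases,
$$
\|X'M-I\|\le\varepsilon/2,\qquad\|X'\|\le4\kappa.
$$
Applying (4.5) at most $J_\nu$ times gives
$$
\|XA-I\|\le\frac\varepsilon2+5\kappa b\eta\sum_{i=0}^{J_\nu-1}(1+b\kappa)^i\le\frac\varepsilon2+5\eta(1+b\kappa)^{J_\nu}=\varepsilon.
$$

*Tolerances.* From now on, $\kappa$, $\varepsilon$, and $k$ refer to the original problem. Put $\bar\mu=\mu+\lambda^2$. Until $c$ is fixed, the constants $C$ and $C'$ do not depend on it.

Stage $\nu$ has condition bound $\kappa_\nu=4^\nu\kappa$, accuracy $2^{-\nu}\varepsilon$, and representation rank $2^\nu k$. Since $\lambda\log(2t)\le C(\lambda^2+\log^2\bar\mu)\le C\bar\mu$, its tolerance $\eta_\nu$ satisfies
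$$
\log(e\kappa_\nu/\eta_\nu)\le Cc(\nu+1)^2\bar\mu.\tag{A.4}
$$

*Later stages.* Let $\nu\ge1$, and let $s_\nu$ be the number of layers in Proposition 3.2 for this stage at tolerance $\eta_\nu$. By (A.4) and $\kappa\bar\mu\le t^2$,
$$
s_\nu\le Cc\,8^\nu t^2.
$$
For large $c$, this is at most $2^{J_\nu-1}$.

Let $m_\nu$ be the leaf size of the stage. By (3.2) and (4.4), all block dimensions in the stage are at most $C(2^\nu k+m_\nu)s_\nu^{d-1}$. The last step of a full stage is $J_\nu-1$ heights above its leaves. There the leaf term of (3.2) is absent, so
$$
m_{\nu+1}\le C2^\nu k\,s_\nu^{d-1}.
$$
In particular, the leaf sizes do not compound from one stage to the next.

Theorem 3.3, (4.4), and (A.4) give $m_1\le Ck_0(ct)^{a+d-1}$. Also $k\le k_0t^a$. It follows that every block dimension in stage $\nu$ is at most $k_0(Cct)^{C'\nu}$.

Stage $\nu$ starts at height at least $\nu J$, so its entire tree has at most $C(N/k_0)(2t)^{-c\nu}$ boxes. Fix $c$ so large that, in addition,
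$$
(Cct)^{3C'}(2t)^{-c}\le\tfrac12\qquad\text{for all }t\ge1.
$$
The stages $\nu\ge1$ then take $O(Nk_0^2)$ operations and $O(Nk_0)$ storage in total.

*The first stage.* No box has more coordinates than indices. By Theorem 3.3, (4.4), and (A.4), the block dimensions at height $j$ are therefore $O(K_j)$, where
$$
K_j=\min\{k_02^{jd},k\}+k_0\lambda^a\min\{2^j,t\}^{d-1}.
$$
There are $O((N/k_0)2^{-jd})$ boxes at this height. Each takes $O(K_j^3)$ operations and $O(K_j^2)$ storage.

For $n=2,3$,
$$
\sum_{j\ge0}\frac N{k_0}2^{-jd}\min\{k_02^{jd},k\}^n=O(Nk^{n-1}).
$$
The sum $\sum_{j\ge0}2^{-jd}\min\{2^j,t\}^{n(d-1)}$ is $O(t^{n(d-1)-d})$, except that it is $O(\log2t)$ when $n=d=2$. This proves (5.2) and the storage bound (5.3). Applying $X$ uses each stored entry once. The explicit form is constructed in Appendix B. ∎

## Appendix B. The Explicit $\mathcal H^2$ Form

Absorb the coordinate selections and the factors $\frac12$ of the restarts into the adjacent matrices $U$ and $T$. The output is then $X=X_0$, where
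$$
X_j=R_j+U_jX_{j+1}T_j\qquad(0\le j<L)\tag{B.1}
$$
and $X_L$ is dense. At height $j$, the matrices $U_j$, $R_j$, and $T_j$ have radii $0$, $1$, and $2$.

Put $\mathcal U_j=U_0\cdots U_{j-1}$ and $\mathcal T_j=T_{j-1}\cdots T_0$. Radius $4$ at one height implies radius $2$ at the next. By induction, $\mathcal T_j$ has radius $2$ at height $j$. Unrolling (B.1) gives
$$
X=\sum_{i<j}\mathcal U_iR_i\mathcal T_i+\mathcal U_jX_j\mathcal T_j.
$$
The $i$th summand has radius $3$ at height $i$, and hence radius $2$ at height $j$. For boxes $\tau,\sigma$ of height $j$ at distance greater than $2$, we therefore have
$$
X_{\tau\sigma}=(\mathcal U_j)_{\tau,\tau}\,(X_j)_{\tau,\sigma^{(2)}}\,(\mathcal T_j)_{\sigma^{(2)},\sigma}.
$$
The outer factors are nested bases, whose transfer matrices are blocks of $U_j$ and $T_j$. The middle factors are the coupling matrices.

Coupling matrices are needed only when the parents are within distance $2$, so that $\tau$ and $\sigma$ are within distance $5$. It thus suffices to know the blocks of $X_j$ up to distance $7$. By (B.1), these depend only on the blocks of $X_{j+1}$ up to distance $5$ at height $j+1$.

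One downward pass computes all of these blocks, including the near field of $X_0$. It uses $O(1)$ block products and stores $O(1)$ blocks per box, so (5.2) and (5.3) are unchanged. ∎
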